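\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\Ml}{\mathsf{M}}
\newcommand{\Xl}{\mathsf{X}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Adj}{\mathcal{L}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Zplus}{\mathbb{Z}_+}
\newcommand{\Mon}{\mathbb{S}}
\newcommand{\Words}{\mathbb{W}}
\newcommand{\bw}{\mathbf{w}}
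\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title[Dilations but no strong dilation]
{Completely positive semigroups with\\ a dilation but no strong dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup of completely positive contractions can have a dilation to a
semigroup of endomorphisms without having a strong one. This answers a
question of Shalit and Skeide. There are examples in both discrete and
continuous time, with two parameters on $C([0,1];M_4)$ and with three on
$M_7$. They come from a general theorem: every norm-continuous
multi-parameter semigroup of normal completely positive maps on a von
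Neumann algebra acquires an $E_0$-dilation once it is damped at a
sufficiently fast exponential rate. The dilation is built from a single
quantum stochastic cocycle, which is evaluated, through its semigroup
decomposition, as the limit of a quantum random walk on binary words. We
also show that the damping cannot be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A dilation presents an irreversible quantum dynamics as a corner of a
multiplicative one. Given a semigroup $T$ of completely positive (CP)
contractions on a unital $C^*$-algebra $\Bl$, one seeks a semigroup
$\theta$ of $*$-endomorphisms of a $C^*$-algebra $\Al$, and a projection
$p$, such that
\[
p\Al p=\Bl \ \text{ and } \ p\,\theta_t(b)\,p=T_t(b)\qquad(b\in\Bl).
\]
The dilation is called \emph{strong} if moreover
$p\,\theta_t(a)\,p=T_t(pap)$ for all $a\in\Al$. For unital semigroups the
second requirement follows from the first. In general it does not, as is
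seen from Bhat's examples (\cite{Bh3}) and from the classical dilation
theory of Hilbert space contractions.

One-parameter semigroups always have strong dilations
(\cite{Bh1},~\cite{BhS},~\cite{MuS}). So do pairs of commuting normal CP
contractions on a von Neumann algebra (\cite{Bh2},~\cite{Sol}), and strongly
commuting pairs of continuous unital semigroups (\cite{Sha}). With three
parameters there is an algebraic obstruction, found by Shalit and Solel
(\cite{SSo}; see also~\cite{ShS1}). The monograph~\cite{ShS2} of Shalit and
Skeide puts this obstruction in its final form, and obtains CP semigroups
with no strong dilation of any kind. Their argument says nothing about
dilations which are not strong. The abstract of~\cite{ShS2} names the
following as the most prominent of the problems left open.
\begin{quote}
\emph{Is there a CP semigroup which has a dilation but no strong dilation?}
\end{quote}
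The introduction of~\cite{ShS2} records two related gaps. No semigroup was
known which has dilations but has no \emph{good} one (a notion intermediate
between the two above), and no example was at hand of a nonunital semigroup
with no dilation at all. To our knowledge these questions have remained
open.

We answer the question affirmatively, and fill both gaps.
Theorem~\ref{thm: main} gives norm-continuous semigroups over $\Rplus^2$ on
$C([0,1];M_4)$, and over $\Rplus^3$ on $M_7$, which have continuous
dilations by unital endomorphisms, although not even their restrictions to
the integer points have a good dilation. The number of parameters is the
least possible for $C^*$-algebras and, in discrete time, for von Neumann
algebras. Theorem~\ref{thm: threshold} gives a unital semigroup $T$ on $M_8$
for which $e^{-\gamma|t|}T_t$ never has a strong dilation, but has a
dilation precisely when $\gamma$ is at least some critical value
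$\gamma_c\in\,]0,\infty[$.

The reason for all this is that the algebraic obstructions are unaffected by
damping, whereas damping removes every obstruction to a general dilation.
In discrete time, commuting CP maps $\Phi_1,\dots,\Phi_d$ on any unital
$C^*$-algebra have a dilation as soon as
$\norm{\Phi_1(1)+\dots+\Phi_d(1)}\les1/5$
(Corollary~\ref{cor: discrete}). This is elementary, and already suffices
for the discrete-time answer. In continuous time there is no such smallness
to exploit, since $T_t$ is near the identity when $t$ is near $0$.
Nevertheless every norm-continuous semigroup of normal CP maps over
$\Rplus^d$, on any von Neumann algebra, has an $E_0$-dilation after damping
at an explicit rate (Theorem~\ref{thm: continuous} and
Corollary~\ref{cor: vN}).

The passage to continuous time uses the idea of Belton, Gnacik and Lindsay
(\cite{BGL}). Between exponential vectors a quantum stochastic cocycle is a
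product of semigroups, and Euler's formula turns that product into the limit
of a quantum random walk. We apply this to a walk which, at each step, either
rests or deletes the first letter of a binary word. Its amplitudes can be
read off word by word, and so therefore can those of the limit cocycle
(Proposition~\ref{propn: walk}). A single unit vector, chosen independently
of time, then attaches to each word the corresponding term in the expansion
of the semigroup to be dilated.

Several other ingredients are borrowed. The product used in
Section~\ref{section: obstructions} is that of the superproduct system of a
dilation, from~\cite{ShS2}. Example~\ref{eg: three} is a small concrete
version of the Yang--Baxter obstruction of~\cite{SSo} and~\cite{ShS2}, which
in turn recalls Parrott's example (\cite{Par}); we claim no novelty for the
absence of a strong dilation there. The product system behind
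Theorem~\ref{thm: continuous} is essentially an exponential system in the
sense of~\cite{ShS2}. The use of backward shifts as a universal model goes
back to Rota (\cite{Rot}). For commuting Hilbert space contractions, it is
known that small norms, or damping, produce unitary dilations
(\cite[Section~I.9]{SNF},~\cite{Dah}).

\medskip
\emph{Outline}. Section~\ref{section: dilations} fixes the definitions.
Section~\ref{section: graded} gives a device for turning graded Hilbert
spaces into endomorphism semigroups over an arbitrary coefficient algebra,
and Section~\ref{section: discrete} applies it in discrete time. The walk on
words and its limit are treated in Section~\ref{section: convergence}, and
the continuous-time dilation theorem is proved in
Section~\ref{section: continuous}. Section~\ref{section: obstructions}
contains the obstructions to good dilations, and the two sides are put
together in Section~\ref{section: separation}.

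\medskip
\emph{Notation}. Throughout, $\Bl$ is a unital $C^*$-algebra, $\Mon$ is
$\Zplus^d$ or $\Rplus^d$, and $|t|:=t_1+\dots+t_d$ for $t\in\Mon$. Inner
products are linear in the second argument. For a Hilbert space vector $u$,
we write $E_u$ for the map $x\mapsto x\ot u$ and $E^u$ for its adjoint. The
adjointable operators on a Hilbert $\Bl$-module $\Xl$ form the algebra
$\Adj(\Xl)$, and $\xi^*$ denotes the map $x\mapsto\ip{\xi}{x}$. A
\emph{correspondence} is a Hilbert $\Bl$-module with a unital left action of
$\Bl$, and $\odot$ is the interior tensor product, so that
\[
\ip{x\odot y}{x'\odot y'}=\ip{y}{\ip{x}{x'}y'}.
\]
We identify $\Bl\odot\Ml$ and $\Ml\odot\Bl$ with $\Ml$, and set
$\Ml^{\odot0}:=\Bl$. Every CP map $\Phi$ on $\Bl$ has the form
$\Phi(b)=\ip{\zeta}{b\zeta}$ for a vector $\zeta$ in a correspondence, its
\emph{GNS correspondence} (\cite{Pas}), and then
$\norm{\zeta}^2=\norm{\Phi}$.

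\section{Dilations}
\label{section: dilations}

In this section we set out the notions of dilation that are to be compared,
following~\cite{ShS2}. A \emph{CP semigroup} over $\Mon$ on $\Bl$ is a
family $(T_t)_{t\in\Mon}$ of CP contractions with $T_0=\id$ and
$T_{s+t}=T_s\circ T_t$. It is \emph{Markov} if each $T_t$ is unital.

\begin{defn}
\label{defn: dilation}
A \emph{dilation} of $T$ is a triple $(\Al,\theta,p)$ consisting of a unital
$C^*$-algebra, a semigroup $(\theta_t)_{t\in\Mon}$ of $*$-endomorphisms of
$\Al$ and a projection in $\Al$, together with an identification
$p\Al p=\Bl$ under which
\[
p\,\theta_t(b)\,p=T_t(b)\qquad(b\in\Bl,\ t\in\Mon).
\]
It is \emph{strong} if $p\,\theta_t(a)\,p=T_t(pap)$ for all $a\in\Al$ and
$t\in\Mon$. It is \emph{good} if there are elements
$\kappa_t\in\theta_t(p)\Al p$ such that
\begin{equation}
\label{eqn: good}
\kappa_t^*\theta_t(b)\kappa_t=T_t(b)
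\ \text{ and } \
\theta_t(\kappa_s)\kappa_t=\kappa_{s+t}
\qquad(b\in\Bl,\ s,t\in\Mon).
\end{equation}
It is an \emph{$E_0$-dilation} if each $\theta_t$ is unital. It is
\emph{full} if $\Al=\Adj(\Xl)$ for a Hilbert $\Bl$-module $\Xl$, with
$b\in\Bl$ identified with $\xi b\xi^*$ for some $\xi\in\Xl$ satisfying
$\ip{\xi}{\xi}=1$. A full dilation is \emph{continuous} if
$t\mapsto\theta_t(a)x$ is continuous for all $a\in\Al$ and $x\in\Xl$.
\end{defn}

In the language of~\cite{ShS2}, condition~\eqref{eqn: good} says that the
superproduct system of the dilation contains the GNS subproduct system of
$T$. Our nonexistence results assume no continuity, normality, fullness or
minimality.

\begin{lemma}
\label{lemma: basic}
Let $(\Al,\theta,p)$ be a dilation of $T$.
\begin{enumerate}
\item[(a)] If it is strong then it is good.
\item[(b)] If $T$ is Markov then it is strong.
\item[(c)] Let $q\in\Bl$ be a projection with $T_t(q)\in q\Bl q$ for all
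$t$. Then $(\Al,\theta,q)$ is a dilation of the restriction of $T$ to
$q\Bl q$, and it is good if $(\Al,\theta,p)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p\,\theta_t(1-p)p=0$, so $\theta_t(p)p=\theta_t(1)p$. With
$\kappa_t:=\theta_t(p)p$ the first identity in~\eqref{eqn: good} is clear,
and
$\theta_t(\kappa_s)\kappa_t=\theta_{s+t}(p)\theta_t(1)p=\kappa_{s+t}$.

(b) Here $0\les p\,\theta_t(1-p)p=p\,\theta_t(1)p-p\les0$. Thus
$\theta_t(1)p=\theta_t(p)p$, and so
$p\,\theta_t(a)p=p\,\theta_t(pap)p$.

(c) By positivity $T_t$ leaves $q\Bl q$ invariant, which gives the first
claim. Set $\kappa'_t:=\theta_t(q)\kappa_t$. Since $(p-q)T_t(q)(p-q)=0$, we
have $\kappa'_t=\kappa'_tq$. Therefore
\[
\theta_t(\kappa'_s)\kappa'_t=\theta_t(\kappa'_s)\kappa_t
=\theta_{s+t}(q)\theta_t(\kappa_s)\kappa_t=\kappa'_{s+t},
\]
and the first identity in~\eqref{eqn: good} is inherited.
\end{proof}

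\section{Graded spaces}
\label{section: graded}

Hilbert spaces may be permuted in a tensor product, but correspondences may
not. The construction in this section lets us use the first fact in spite of
the second.

A \emph{graded} Hilbert space is a direct sum
$\Hil=\bigoplus_{N\ges0}\Hil^{(N)}$. Degrees add under tensor products. For
a correspondence $\Ml$ over $\Bl$, define the correspondence
\[
\Hil[\Ml]:=\bigoplus_{N\ges0}\Hil^{(N)}\ot\Ml^{\odot N}.
\]
A bounded degree-preserving operator $R:\Hil\to\Hil'$ induces the
adjointable bimodule map $R[\Ml]:=\bigoplus_N R|_{\Hil^{(N)}}\ot I$. This
operation respects products and adjoints, and does not increase norms. For
homogeneous vectors $x$ and $x'$, the prescription
\begin{equation}
\label{eqn: monoidal}
(x\ot e)\odot(x'\ot e')\mapsto(x\ot x')\ot(e\odot e')
\end{equation}
preserves inner products, and extends to a bimodule unitary from
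$\Hil[\Ml]\odot\Hil'[\Ml]$ onto $(\Hil\ot\Hil')[\Ml]$. We treat this as an
identification. It is associative, and it takes $R[\Ml]\odot R'[\Ml]$ to
$(R\ot R')[\Ml]$. Note that a permutation of graded tensor factors preserves
degree. It therefore induces a bimodule unitary, which leaves the factors
$\Ml$ in their original order.

\begin{defn}
A \emph{graded flow} over $\Mon$ consists of graded Hilbert spaces $\Kil$
and $\Hil_t$ ($t\in\Mon$), with $\Hil_0=\Comp$ in degree $0$, and
degree-preserving unitaries $m_{t,r}:\Hil_t\ot\Hil_r\to\Hil_{r+t}$ and
isometries $v_t:\Kil\ot\Hil_t\to\Kil$, such that $v_0=I$ and
\begin{equation}
\label{eqn: flow}
v_r(v_t\ot I)=v_{r+t}(I\ot m_{t,r})\qquad(r,t\in\Mon).
\end{equation}
\end{defn}

\begin{lemma}
\label{lemma: flow}
Given a graded flow and a correspondence $\Ml$, set $\Xl:=\Kil[\Ml]$ and
$V_t:=v_t[\Ml]:\Xl\odot\Hil_t[\Ml]\to\Xl$. Then
\[
\theta_t(a):=V_t(a\odot I)V_t^*\qquad(a\in\Adj(\Xl),\ t\in\Mon)
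\]
defines a semigroup of $*$-endomorphisms, which are unital if each $v_t$ is
unitary. For $\xi\in\Xl$ and $b\in\Bl$,
\begin{equation}
\label{eqn: Kraus}
\ip{\xi}{\theta_t(\xi b\xi^*)\xi}=\ip{y_t}{by_t},
\ \text{ where } \
y_t:=(\xi^*\odot I)V_t^*\xi\in\Hil_t[\Ml].
\end{equation}
\end{lemma}

\begin{proof}
Each $V_t$ is an adjointable isometry, so $\theta_t$ is a $*$-endomorphism.
By~\eqref{eqn: flow}, $V_r(V_t\odot I)=V_{r+t}(I\odot m_{t,r}[\Ml])$. The
unitary $I\odot m_{t,r}[\Ml]$ intertwines $a\odot I\odot I$ and $a\odot I$,
whence $\theta_r\circ\theta_t=\theta_{r+t}$. Finally,
$\xi b\xi^*\odot I=(\xi^*\odot I)^*\,b\,(\xi^*\odot I)$, which
gives~\eqref{eqn: Kraus}.
\end{proof}

To obtain a full dilation of $T$ it is therefore enough to find $\xi$ with
$\ip{\xi}{\xi}=1$ and $\ip{y_t}{by_t}=T_t(b)$. No relation between $y_s$,
$y_t$ and $y_{s+t}$ is required. This is the freedom which strong dilations
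lack.

\section{Discrete time}
\label{section: discrete}

In this section we show that, over $\Zplus^d$, any sufficiently small family
of CP maps is the compression of an endomorphism semigroup. The family need
not be a semigroup.

\begin{thm}
\label{thm: discrete}
Let $T_n$ \textup{(}$n\in\Zplus^d\setminus\{0\}$\textup{)} be CP maps on
$\Bl$ such that $\sum_nT_n(1)$ converges in norm, with sum at most $1/4$.
Then there is a Hilbert $\Bl$-module $\Xl$, a vector $\xi\in\Xl$ with
$\ip{\xi}{\xi}=1$ and a semigroup $\theta$ of $*$-endomorphisms of
$\Adj(\Xl)$ such that
\[
\ip{\xi}{\theta_n(\xi b\xi^*)\xi}=T_n(b)\qquad(b\in\Bl,\ n\neq0).
\]
\end{thm}

\begin{proof}
Let $\Ml_n$ be the GNS correspondence of $T_n$, with vector $\eta_n$. Set
$\Ml:=\Bl\op\bigoplus_n\Ml_n$, and let $\omega\in\Ml$ be the identity of the
summand $\Bl$. The vectors
\[
\zeta_n:=\eta_n\odot\omega^{\odot(|n|-1)}\in\Ml^{\odot|n|}\qquad(n\neq0)
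\]
satisfy $\ip{\zeta_n}{b\zeta_n}=T_n(b)$.

Let $\Kil$ have the orthonormal basis
$\{\delta_n,\delta'_n:n\in\Zplus^d\}$, in which $\delta_n$ and $\delta'_n$
have degree $|n|$. Let $\Hil_s$ be $\Comp$, placed in degree $|s|$, and let
$v_s$ send $\delta_n$ to $\delta_{n+s}$ and $\delta'_n$ to $\delta'_{n+s}$.
This is a graded flow. The vector
\[
\xi:=2^{-1/2}\,\delta_0\ot1+2^{1/2}\sum_{n\neq0}\delta_n\ot\zeta_n
+\delta'_0\ot\Big(\tfrac12-2\sum_{n\neq0}T_n(1)\Big)^{1/2}
\]
of $\Kil[\Ml]$ satisfies $\ip{\xi}{\xi}=1$. For $s\neq0$, the vector
in~\eqref{eqn: Kraus} is
\[
y_s=\zeta_s+2\sum_{n\neq0}(\zeta_n^*\odot I)\zeta_{n+s}.
\]
The first tensor factors of $\zeta_n$ and $\zeta_{n+s}$ lie in different
direct summands of $\Ml$, so each term of the sum vanishes. Thus
$y_s=\zeta_s$, and Lemma~\ref{lemma: flow} completes the proof.
\end{proof}

\begin{cor}
\label{cor: discrete}
Let $\Phi_1,\dots,\Phi_d$ be commuting CP maps on $\Bl$ with
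$\norm{\sum_i\Phi_i(1)}\les1/5$. Then the semigroup
$T_n:=\Phi_1^{n_1}\circ\dots\circ\Phi_d^{n_d}$ has a full dilation.
\end{cor}

\begin{proof}
We have $\sum_{|n|=k}T_n(1)\les(\sum_i\Phi_i)^k(1)\les5^{-k}$, and
$\sum_{k\ges1}5^{-k}=1/4$.
\end{proof}

\section{Convergence}
\label{section: convergence}

In this section we construct the cocycle which replaces the shift of
Section~\ref{section: discrete}, and we compute its amplitudes as limits of
those of a random walk.

We first state what is needed from quantum stochastic analysis. For Hilbert
spaces $\init$ and $\noise$, let $\Fock_I$ be the symmetric Fock space over
$L^2(I;\noise)$, with exponential vectors $\ve(f)$ and vacuum $\Omega$. Set
$\Fock:=\Fock_{\Rplus}=\Fock_{[0,t[}\ot\Fock_{[t,\infty[}$. Let
$\Sigma_t:\Fock\to\Fock_{[t,\infty[}$ be the unitary shift, and let
$\sigma_t$ be the endomorphism of $B(\init\ot\Fock)$ which conjugates by
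$I\ot\Sigma_t$ and inserts the identity on $\Fock_{[0,t[}$. Suppose that
$K\in B(\init)$ and $L\in B(\init;\init\ot\noise)$ satisfy
\begin{equation}
\label{eqn: unitary}
K+K^*+L^*L=0.
\end{equation}
Then the quantum stochastic differential equation with generator
$\left[\begin{smallmatrix}K^*&L^*\\-L&0\end{smallmatrix}\right]$ has a
unitary solution $(U_t)_{t\ges0}$ on $\init\ot\Fock$ with the following
properties (\cite{HuP},~\cite{LiW}; see~\cite[Section~1]{BGL}). Both $U$ and
$U^*$ are strongly continuous, $U_t$ acts as the identity on
$\Fock_{[t,\infty[}$, and $U_{r+t}=U_r\sigma_r(U_t)$. Moreover $U$ has the
\emph{semigroup decomposition}
\begin{equation}
\label{eqn: decomp}
E^{\ve(f)}U_tE_{\ve(g)}
=P^{f(t_0),g(t_0)}_{t_1-t_0}\cdots P^{f(t_k),g(t_k)}_{t_{k+1}-t_k}.
\end{equation}
Here $0=t_0<\dots<t_{k+1}=t$, the functions $f$ and $g$ are constant on each
$[t_j,t_{j+1}[$ and vanish outside $[0,t[$, and the semigroup $P^{c,c'}$ has
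generator $K^*+L^*E_{c'}-E^cL+\ip{c}{c'}I$.

Now let $\Words$ be the set of finite words in the letters $0$ and $1$,
including the empty word $\emptyset$. Write $|w|_a$ for the number of times
that the letter $a$ occurs in $w$. Grade $\ell^2(\Words)$ by giving the
basis vector $e_w$ degree $|w|_1$. For $a\in\{0,1\}$, let $S_a$ be the
contraction which sends $e_{aw}$ to $e_w$, and annihilates $e_w$ if $w$ does
not begin with $a$. Thus $S_0$ preserves degree and $S_1$ lowers it by one.
Fix
\begin{equation}
\label{eqn: rates}
\mu_0>0,\quad\mu_1>0\quad\text{and}\quad\lambda\ges2\mu_0+\mu_1^2,
\end{equation}
and set $\mu^w:=\mu_0^{|w|_0}\mu_1^{|w|_1}$. By~\eqref{eqn: rates}, we may
define the degree-preserving operator
\[
D:=\big(\lambda-\mu_0(S_0+S_0^*)-\mu_1^2S_1^*S_1\big)^{1/2}.
\]
Take $\init:=\ell^2(\Words)\op\ell^2(\Words)$, and let $J$ be the inclusion
of the first summand. Take $\noise:=\Comp^2$, with basis $k_1,k_2$, and set
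$Lx:=L_1x\ot k_1+L_2x\ot k_2$, where
\[
K:=\begin{bmatrix}\mu_0S_0-\lambda/2&0\\0&0\end{bmatrix},\quad
L_1:=\begin{bmatrix}\mu_1S_1&0\\0&0\end{bmatrix}
\ \text{ and } \
L_2:=\begin{bmatrix}0&0\\D&0\end{bmatrix}.
\]
Then~\eqref{eqn: unitary} holds. From now on $U$ is the resulting cocycle.
We grade the Fock spaces by the number of particles of type $k_1$.

Identify the $n$-particle subspace of $\Fock_{[0,t[}$ with the
$\noise^{\ot n}$-valued $L^2$-space of the simplex $0<s_1<\dots<s_n<t$, so
that $\ve(f)$ has components $f(s_1)\ot\dots\ot f(s_n)$. For
$w=0^{m_0}1\,0^{m_1}\cdots1\,0^{m_n}$, let $\gamma_t(w)$ be the $n$-particle
vector
\begin{equation}
\label{eqn: gamma}
\gamma_t(w)(s_1,\dots,s_n):=
\prod_{j=0}^n\frac{(s_{j+1}-s_j)^{m_j}}{m_j!}\ k_1^{\ot n}
\qquad(s_0:=0,\ s_{n+1}:=t).
\end{equation}
It has degree $|w|_1$, and $\gamma_t(\emptyset)=\Omega$. Write $w$ letter by
letter as $w_1\cdots w_m$, and let $f_1$ be the first component of $f$.
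Integrating out the variables which belong to the letter $0$ shows that
\begin{equation}
\label{eqn: iterated}
\ip{\ve(f)}{\gamma_t(w)}=\int_{0<r_1<\dots<r_m<t}\
\prod_{l:\,w_l=1}\overline{f_1(r_l)}\ \rd r.
\end{equation}

\begin{propn}
\label{propn: walk}
Let $t\in\Rplus$.
\begin{enumerate}
\item[(a)] The operator $U_t$ preserves degree.
\item[(b)] For all $w\in\Words$,
\[
(J^*\ot I)\,U_t^*(Je_w\ot\Omega)
=e^{-\lambda t/2}\sum_{w=uw'}\mu^u\,e_{w'}\ot\gamma_t(u),
\]
the sum being over all ways of cutting $w$ into an initial word $u$ and a
final word $w'$.
\end{enumerate}
\end{propn}

\begin{proof}
(a) Let $|z|=1$, let $N$ be the degree operator on $\init$, and let $g_z$ be
the unitary on $\noise$ which multiplies $k_1$ by $z$ and fixes $k_2$. The
operators $K$ and $L_2$ commute with $z^N$, and $z^{-N}L_1z^N=zL_1$.
Comparing generators gives $z^{-N}P_s^{g_zc,\,g_zc'}z^N=P_s^{c,c'}$. Hence,
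by~\eqref{eqn: decomp}, $U_t$ commutes with the tensor product of $z^N$ and
the second quantisation of $g_z$. As $z$ is arbitrary, $U_t$ preserves
degree.

(b) Both sides are in the vacuum state on $[t,\infty[$. It therefore
suffices to apply $E^{\ve(f)}$ to each, for a right-continuous step function
$f$ which vanishes outside $[0,t[$. By the adjoint of~\eqref{eqn: decomp},
\[
E^{\ve(f)}U_t^*E_\Omega
=e^{(t_{k+1}-t_k)Z(f(t_k))}\cdots e^{(t_1-t_0)Z(f(t_0))},
\ \text{ where } \
Z(c):=K+\overline{c_1}L_1+\overline{c_2}L_2.
\]
The matrices $Z(c)$ are lower triangular, so compressing by $J$ replaces
each by its top left entry
$Z_0(c):=-\lambda/2+\mu_0S_0+\overline{c_1}\mu_1S_1$. Set $h:=t/n$. By
Euler's exponential formula, applied on each interval on which $f$ is
constant,
\begin{equation}
\label{eqn: walk}
J^*E^{\ve(f)}U_t^*E_\Omega J
=\lim_{n\to\infty}
\big(I+hZ_0(f((n-1)h))\big)\cdots\big(I+hZ_0(f(0))\big).
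\end{equation}
Apply this product to $e_w$. The factor belonging to time $jh$ either leaves
the current word alone, with weight $1-h\lambda/2$, or deletes its first
letter. In the latter case the weight is $h\mu_0$ if that letter is $0$, and
$h\mu_1\overline{f_1(jh)}$ if it is $1$. Thus, for $w=uw'$ with
$u=u_1\cdots u_m$, the coefficient of $e_{w'}$ is
\[
(1-h\lambda/2)^{n-m}\,\mu^u\,h^m
\sum_{0\les j_1<\dots<j_m<n}\ \prod_{l:\,u_l=1}\overline{f_1(j_lh)},
\]
and no other basis vectors occur. This expression contains a Riemann sum for
the integral in~\eqref{eqn: iterated}, and converges to
$e^{-\lambda t/2}\mu^u\ip{\ve(f)}{\gamma_t(u)}$, as required.
\end{proof}

\begin{rems}
(i) The products in~\eqref{eqn: walk} are compressed matrix elements of the
adjoint of the quantum random walk with generator
\[
\begin{bmatrix}I+hK^*&\sqrt h\,L^*\\-\sqrt h\,L&I\end{bmatrix}.
\]
The argument for~\eqref{eqn: walk} is that of~\cite[Theorem~4.3]{BGL}.

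(ii) Since $U_t$ is unitary, part (b) gives the estimate
\begin{equation}
\label{eqn: estimate}
\mu^w\norm{\gamma_t(w)}\les e^{\lambda t/2}\qquad(w\in\Words).
\end{equation}
\end{rems}

\section{Continuous time}
\label{section: continuous}

In this section we prove the dilation theorem over $\Rplus^d$. As in
discrete time, commutativity plays no part in the construction. It serves
only to make the compression a semigroup.

\begin{thm}
\label{thm: continuous}
For $i=1,\dots,d$, let $T^i$ be the one-parameter semigroup on $\Bl$ with
generator
\begin{equation}
\label{eqn: CE}
b\mapsto K_i^*b+bK_i+\Phi_i(b),
\end{equation}
where $K_i\in\Bl$ and $\Phi_i$ is a CP map on $\Bl$. Suppose that
\begin{equation}
\label{eqn: damping}
\lambda>12\sum_i\norm{K_i}+36\Big(\sum_i\norm{\Phi_i}^{1/2}\Big)^2.
\end{equation}
Then there is a Hilbert $\Bl$-module $\Xl$, a vector $\xi\in\Xl$ with
$\ip{\xi}{\xi}=1$ and a semigroup $(\theta_t)_{t\in\Rplus^d}$ of unital
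$*$-endomorphisms of $\Adj(\Xl)$ such that each map $t\mapsto\theta_t(a)x$
is continuous and
\[
\ip{\xi}{\theta_t(\xi b\xi^*)\xi}
=e^{-\lambda|t|}\,T^1_{t_1}\circ\dots\circ T^d_{t_d}(b)
\qquad(b\in\Bl,\ t\in\Rplus^d).
\]
In particular, if the semigroups $T^i$ commute then the right-hand side is a
CP semigroup with a continuous full $E_0$-dilation.
\end{thm}

\begin{proof}
Choose $\mu_0>6\sum_i\norm{K_i}$ and $\mu_1>6\sum_i\norm{\Phi_i}^{1/2}$
satisfying~\eqref{eqn: rates}, and let $U$ be the cocycle of
Section~\ref{section: convergence}. Let $\Ml$ be the direct sum of the GNS
correspondences of the maps $\Phi_i$, so that
$\Phi_i(b)=\ip{\zeta_i}{b\zeta_i}$ with $\zeta_i\in\Ml$. There are five
steps.

(1) \emph{The flow}. For $r,t\in\Rplus$, define unitaries
\begin{align*}
v^1_t&:(\init\ot\Fock)\ot\Fock_{[0,t[}\to\init\ot\Fock,
&x\ot y\ot z&\mapsto U_t(x\ot z\ot\Sigma_ty),\\
m^1_{t,r}&:\Fock_{[0,t[}\ot\Fock_{[0,r[}\to\Fock_{[0,r+t[},
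&z\ot z'&\mapsto z'\ot\Sigma_rz.
\end{align*}
These preserve degree, by Proposition~\ref{propn: walk}(a). They
satisfy~\eqref{eqn: flow} because
\[
v^1_r\big(v^1_t(x\ot y\ot z)\ot z'\big)
=U_r\sigma_r(U_t)(x\ot z'\ot\Sigma_rz\ot\Sigma_{r+t}y)
\]
and $U_r\sigma_r(U_t)=U_{r+t}$. For $t\in\Rplus^d$, set
\[
\Kil:=(\init\ot\Fock)^{\ot d}\ot\ell^2(\Words^d)
\ \text{ and } \
\Hil_t:=\Fock_{[0,t_1[}\ot\dots\ot\Fock_{[0,t_d[}.
\]
The last factor of $\Kil$ is placed in degree $0$, and its basis is written
$(\delta_\bw)$. Let $v_t$ and $m_{t,r}$ act as $v^1_{t_i}$ and
$m^1_{t_i,r_i}$ on the $i$th factors, with $v_t$ acting trivially on
$\ell^2(\Words^d)$. This is a graded flow over $\Rplus^d$. Let $\Xl$, $V_t$
and $\theta_t$ be as in Lemma~\ref{lemma: flow}. Each $\theta_t$ is unital.

(2) \emph{The expansion of the semigroups}. Set $g_{i,0}:=K_i\in\Bl$ and
$g_{i,1}:=\zeta_i\in\Ml$. For $w=w_1\cdots w_m$, define
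\[
\zeta_{i,w}:=g_{i,w_m}\odot\dots\odot g_{i,w_1}\in\Ml^{\odot|w|_1},
\qquad\zeta_{i,\emptyset}:=1.
\]
With $x_i:=\norm{K_i}/\mu_0+\norm{\zeta_i}/\mu_1$, we have
\begin{equation}
\label{eqn: geometric}
\sum_ix_i\les\tfrac13
\ \text{ and } \
\sum_{w\in\Words}\norm{\zeta_{i,w}}/\mu^w\les(1-x_i)^{-1}.
\end{equation}
By~\eqref{eqn: estimate}, the series
\[
\eta_{i,s}:=\sum_{w\in\Words}\gamma_s(w)\ot\zeta_{i,w}\in\Fock_{[0,s[}[\Ml]
\qquad(s\in\Rplus)
\]
converges absolutely. By~\eqref{eqn: gamma}, its $n$-particle component is
$k_1^{\ot n}$ tensored with the function
\[
(s_1,\dots,s_n)\mapsto
e^{(s-s_n)K_i}\zeta_i\odot e^{(s_n-s_{n-1})K_i}\zeta_i\odot\dots\odot
e^{(s_2-s_1)K_i}\zeta_i\,e^{s_1K_i};
\]
for $n=0$ it is $e^{sK_i}$. Setting $Q_r(b):=e^{rK_i^*}be^{rK_i}$, we obtain
\[
\ip{\eta_{i,s}}{b\eta_{i,s}}=\sum_{n\ges0}\int_{0<s_1<\dots<s_n<s}
Q_{s_1}\circ\Phi_i\circ Q_{s_2-s_1}\circ\dots\circ\Phi_i\circ Q_{s-s_n}(b)\,
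\rd s_1\cdots\rd s_n .
\]
This is the Dyson series for $T^i_s(b)$.

For $\bw=(w^1,\dots,w^d)\in\Words^d$ and $t\in\Rplus^d$, set
\[
\zeta_\bw:=\zeta_{d,w^d}\odot\dots\odot\zeta_{1,w^1},\quad
\gamma_t(\bw):=\gamma_{t_1}(w^1)\ot\dots\ot\gamma_{t_d}(w^d),\quad
\mu^\bw:=\mu^{w^1}\cdots\mu^{w^d}.
\]
The vector $\eta_t:=\sum_\bw\gamma_t(\bw)\ot\zeta_\bw$ of $\Hil_t[\Ml]$ is
the image of $\eta_{d,t_d}\odot\dots\odot\eta_{1,t_1}$ under the bimodule
unitary induced by reversing the order of the $d$ Fock spaces. Therefore
\begin{equation}
\label{eqn: eta}
\ip{\eta_t}{b\eta_t}=T^1_{t_1}\circ\dots\circ T^d_{t_d}(b).
\end{equation}

(3) \emph{The unit vector}. Write $\emptyset$ also for the $d$-tuple of
empty words. Set $\rho_\bw:=\norm{\zeta_\bw}/\mu^\bw$, and let
$\mathcal{W}$ be the set of $\bw\neq\emptyset$ for which $\rho_\bw>0$.
By~\eqref{eqn: geometric},
\[
\sum_{\bw\in\mathcal W}\rho_\bw\les\prod_i(1-x_i)^{-1}-1\les\tfrac12.
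\]
Let $a_\bw:=\bigotimes_i(Je_{w^i}\ot\Omega)$. These vectors are orthonormal,
and $a_\bw$ has degree $\sum_i|w^i|_1$. For $\bw\in\mathcal W$, define
\[
\xi_\bw:=\rho_\bw^{1/2}\,(a_\emptyset\ot\delta_\bw)\ot1
+\rho_\bw^{-1/2}(\mu^\bw)^{-1}(a_\bw\ot\delta_\bw)\ot\zeta_\bw\in\Xl.
\]
These are mutually orthogonal, and $\ip{\xi_\bw}{\xi_\bw}\les2\rho_\bw$. We
may therefore set
\[
\xi_\emptyset:=(a_\emptyset\ot\delta_\emptyset)\ot
\Big(1-\sum_{\bw\in\mathcal W}\ip{\xi_\bw}{\xi_\bw}\Big)^{1/2}
\ \text{ and } \
\xi:=\xi_\emptyset+\sum_{\bw\in\mathcal W}\xi_\bw,
\]
and then $\ip{\xi}{\xi}=1$.

(4) \emph{The compression}. Since $v_t$ does not change the label
$\delta_\bw$, the vector $y_t$ of~\eqref{eqn: Kraus} is the sum of the
vectors $(\xi_\bw^*\odot I)V_t^*\xi_\bw$, over
$\bw\in\mathcal W\cup\{\emptyset\}$. Apply
Proposition~\ref{propn: walk}(b) in each of the $d$ factors, suppressing the
label. For $\bw\neq\emptyset$ it gives
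\begin{align*}
v_t^*a_\emptyset&=e^{-\lambda|t|/2}\,a_\emptyset\ot\Omega+\cdots,\\
v_t^*a_\bw&=e^{-\lambda|t|/2}
\big(a_\bw\ot\Omega+\mu^\bw\,a_\emptyset\ot\gamma_t(\bw)\big)+\cdots,
\end{align*}
where the omitted terms are orthogonal to both $a_\emptyset\ot\Hil_t$ and
$a_\bw\ot\Hil_t$. Using the identification~\eqref{eqn: monoidal}, it follows
that
\[
(\xi_\bw^*\odot I)V_t^*\xi_\bw
=e^{-\lambda|t|/2}
\big(\Omega\ot\ip{\xi_\bw}{\xi_\bw}+\gamma_t(\bw)\ot\zeta_\bw\big)
\qquad(\bw\in\mathcal W).
\]
For $\bw=\emptyset$ the same holds with the second term left out. On
summing, the first terms add up to
$\Omega\ot1=\gamma_t(\emptyset)\ot\zeta_\emptyset$. Hence
$y_t=e^{-\lambda|t|/2}\eta_t$, and the required identity follows
from~\eqref{eqn: Kraus} and~\eqref{eqn: eta}.

(5) \emph{Continuity}. Include $\Hil_t$ in $\Fock^{\ot d}$ by tensoring with
vacuum vectors, and let $u_t:\Kil\to\Kil\ot\Fock^{\ot d}$ be $v_t^*$
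followed by this inclusion. The isometries $u_t$ depend strongly
continuously on $t$, because $U^*$ is strongly continuous and so is
$s\mapsto\ve(f(s+\cdot))\ot\ve(f1_{[0,s[})$, for each $f$. The same is then
true of $u_t[\Ml]$. Since $\theta_t(a)=u_t[\Ml]^*(a\odot I)u_t[\Ml]$, the
map $t\mapsto\ip{x}{\theta_t(a)x'}$ is norm continuous for all $a$, $x$ and
$x'$. Applying this to $a$ and $a^*a$, in the expansion of the inner product
of $\theta_t(a)x-\theta_s(a)x$ with itself, shows that
$\theta_t(a)x\to\theta_s(a)x$ as $t\to s$.
\end{proof}

\begin{cor}
\label{cor: vN}
Let $T$ be a norm-continuous semigroup over $\Rplus^d$ of normal CP maps on
a von Neumann algebra $\Bl$. For all sufficiently large $\lambda$, the
semigroup $(e^{-\lambda|t|}T_t)$ has a full $E_0$-dilation in which $\Al$ is
a von Neumann algebra, each $\theta_t$ is normal and each map
$t\mapsto\theta_t(a)$ is ultraweakly continuous.
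\end{cor}

\begin{proof}
By the theorem of Christensen and Evans (\cite{ChE}), each of the $d$
coordinate semigroups has a generator of the form~\eqref{eqn: CE}, with
$K_i\in\Bl$ and $\Phi_i$ normal. Repeat the construction, replacing each
Hilbert module by its self-dual completion (\cite{Pas}). The left actions
are normal, hence so are the maps $a\mapsto a\odot I$ and $\theta_t$. Step
(5) gives the continuity of $t\mapsto\ip{x}{\theta_t(a)x'}$ for $x$ and $x'$
in the uncompleted module. As $\norm{\theta_t(a)}\les\norm a$, ultraweak
continuity follows.
\end{proof}

\begin{rem}
If $\Bl=M_N$ then no completion is needed, and $\Adj(\Xl)$ is the algebra of
all bounded operators on the separable Hilbert space $\Xl\odot\Comp^N$.
\end{rem}

\section{Obstructions}
\label{section: obstructions}

In this section we give two semigroups which have no good dilation, however
strongly they are damped. Here $\Bl=C(Y;M_N)$ for a compact Hausdorff space
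$Y$, which may be a point. Matrix units are written $e_{jk}$
($0\les j,k<N$). For a linear functional $\omega$ on $M_N$ and $b\in\Bl$, we
regard $\omega(b)$ as an element of the centre $C(Y)$ of $\Bl$. There are
finitely many constant matrices $l_j$ and $r_j$ such that
\begin{equation}
\label{eqn: elementary}
\omega(b)=\sum_jl_j\,b\,r_j\qquad(b\in\Bl).
\end{equation}
Indeed, the $(k,l)$ entry of $b$ is given by $\sum_me_{mk}\,b\,e_{lm}$.

Given a dilation $(\Al,\theta,p)$, set
\[
\mathcal I_s:=\{x\in\theta_s(p)\Al p:\ \theta_s(b)x=xb
\text{ for all }b\in\Bl\}\qquad(s\in\Mon).
\]
For $x,x'\in\mathcal I_s$ the element $x^*x'$ lies in the centre of $\Bl$.
Define
\[
x\cdot y:=\theta_t(x)y\in\mathcal I_{s+t}
\qquad(x\in\mathcal I_s,\ y\in\mathcal I_t).
\]
This product is bilinear and associative, and
\begin{equation}
\label{eqn: isometric}
(x\cdot y)^*(x\cdot y)=y^*\theta_t(x^*x)y=(y^*y)(x^*x).
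\end{equation}
Call a finite family $(a_\alpha)$ in $\Bl$ \emph{independent} if there are
linear functionals $\omega_\alpha$ on $M_N$ with
$\omega_\alpha(a_\beta)=\delta_{\alpha\beta}1$.

\begin{lemma}
\label{lemma: Kraus}
Let $(\Al,\theta,p)$ be a good dilation of $T$, with $\kappa$ as
in~\eqref{eqn: good}.
\begin{enumerate}
\item[(a)] Suppose that $T_s(b)=c^2\sum_\alpha a_\alpha^*ba_\alpha$, where
$c>0$ and $(a_\alpha)$ is independent. Then there are
$x_\alpha\in\mathcal I_s$ with $x_\alpha^*x_\beta=\delta_{\alpha\beta}\,p$
and $\kappa_s=c\sum_\alpha x_\alpha a_\alpha$.
\item[(b)] Suppose that $T_t$ has such a form too, with independent family
$(b_\beta)$ and corresponding elements $y_\beta\in\mathcal I_t$. Then, for
every linear functional $\omega$ on $M_N$,
\begin{equation}
\label{eqn: exchange}
\sum_{\alpha,\beta}(x_\alpha\cdot y_\beta)\,\omega(a_\alpha b_\beta)
=\sum_{\alpha,\beta}(y_\beta\cdot x_\alpha)\,\omega(b_\beta a_\alpha).
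\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the prescription
\[
\sum_j\theta_s(l_j)\kappa_sr_j\mapsto
\Big(c\sum_jl_ja_\alpha r_j\Big)_{\alpha}\qquad(l_j,r_j\in\Bl).
\]
It takes values in a free module $\Bl^m$. By the first identity
in~\eqref{eqn: good}, it carries the $\Bl$-valued inner product $x^*x'$ to
the usual one. It is thus a well-defined injective bimodule map. By
independence and~\eqref{eqn: elementary}, its range contains the standard
basis of $\Bl^m$. The preimages of the basis vectors have all the stated
properties.

(b) Since $\theta_t(a_\alpha)y_\beta=y_\beta a_\alpha$, the element
$\theta_t(\kappa_s)\kappa_t$ is a positive multiple of
$\sum(x_\alpha\cdot y_\beta)a_\alpha b_\beta$. Likewise
$\theta_s(\kappa_t)\kappa_s$ is the same multiple of
$\sum(y_\beta\cdot x_\alpha)b_\beta a_\alpha$. Both equal $\kappa_{s+t}$.
Now apply $z\mapsto\sum_j\theta_{s+t}(l_j)zr_j$, with $l_j$ and $r_j$ as
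in~\eqref{eqn: elementary}.
\end{proof}

In each of the following examples we specify commuting CP maps $\Phi_i$ with
$\Phi_i\circ\Phi_i=0$, and we set
\begin{equation}
\label{eqn: Tlambda}
T^\lambda_t:=e^{-\lambda|t|}\exp\Big(\sum_it_i\Phi_i\Big)
=e^{-\lambda|t|}\prod_i(\id+t_i\Phi_i)\qquad(t\in\Rplus^d).
\end{equation}
This is a norm-continuous CP semigroup whenever
$\lambda\ges\max_i\norm{\Phi_i}$.

\begin{example}[Two parameters]
\label{eg: two}
In $\Bl=C([0,1];M_4)$, let
\[
P(r):=e_{10}+r\,e_{32}
\ \text{ and } \
Q(r):=e_{20}+re^{i/r}e_{31},
\]
with $re^{i/r}$ read as $0$ at $r=0$. Then
\[
P^2=Q^2=0,\quad PQ=r\,e_{30}\ \text{ and }\ QP=re^{i/r}e_{30}.
\]
Hence $\Phi_1(b):=P^*bP$ and $\Phi_2(b):=Q^*bQ$ commute and have square
zero. Each has norm $1$.
\end{example}

\begin{example}[Three parameters]
\label{eg: three}
In $\Bl=M_7$, let
\begin{align*}
P_1&:=e_{10}+e_{53}+e_{54},&Q&:=e_{30}+e_{51}-e_{62}+e_{54},\\
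P_2&:=e_{20}+e_{63}+e_{64},&R&:=e_{40}+e_{61}+e_{52}+e_{53}.
\end{align*}
Then $P_\alpha P_\beta=Q^2=R^2=0$, and
\begin{gather*}
P_1Q=QP_1=P_1R=RP_2=QR=RQ=e_{50},\\
P_2Q=-QP_2=P_2R=RP_1=e_{60}.
\end{gather*}
Hence the maps
\[
\Phi_1(b):=P_1^*bP_1+P_2^*bP_2,\quad
\Phi_2(b):=Q^*bQ\ \text{ and }\ \Phi_3(b):=R^*bR
\]
commute and have square zero. Their norms are $4$, $2$ and $2$.
\end{example}

\begin{propn}
\label{propn: no good}
In either example, and for every $\lambda\ges\max_i\norm{\Phi_i}$, the
restriction of $T^\lambda$ to $\Zplus^d$ has no good dilation.
\end{propn}

\begin{proof}
Suppose that there is a good dilation. At the $i$th generator of $\Zplus^d$
the semigroup equals $e^{-\lambda}(\id+\Phi_i)$. The families $(1,P)$ and
$(1,Q)$ of Example~\ref{eg: two}, and $(1,P_1,P_2)$, $(1,Q)$ and $(1,R)$ of
Example~\ref{eg: three}, are independent, as one sees from the entries in
column $0$. Lemma~\ref{lemma: Kraus} therefore applies.

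In Example~\ref{eg: two}, let $x$ and $y$ be the elements attached to $P$
and $Q$. Take $\omega$ in~\eqref{eqn: exchange} to be the $(3,0)$ entry,
which vanishes on $1$, $P$ and $Q$. This gives
\[
(x\cdot y)\,r=(y\cdot x)\,re^{i/r}.
\]
Multiply on the left by $(y\cdot x)^*$ and use~\eqref{eqn: isometric}. The
central element $g:=(y\cdot x)^*(x\cdot y)\in C[0,1]$ then satisfies
$g(r)=e^{i/r}$ for all $r>0$, which is impossible.

In Example~\ref{eg: three}, let $x_1$, $x_2$, $y$ and $z$ be the elements
attached to $P_1$, $P_2$, $Q$ and $R$. The $(5,0)$ and $(6,0)$ entries
vanish on these four matrices and on $1$. Taking them for $\omega$
in~\eqref{eqn: exchange} gives
\[
x_1\cdot y=y\cdot x_1,\quad x_2\cdot y=-y\cdot x_2,\quad
x_1\cdot z=z\cdot x_2\ \text{ and }\ y\cdot z=z\cdot y.
\]
Therefore
\[
y\cdot z\cdot x_2=y\cdot x_1\cdot z=x_1\cdot y\cdot z=x_1\cdot z\cdot y
=z\cdot x_2\cdot y=-z\cdot y\cdot x_2=-y\cdot z\cdot x_2.
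\]
Thus $y\cdot z\cdot x_2=0$, whereas by~\eqref{eqn: isometric} this element
has norm one.
\end{proof}

\section{Separation}
\label{section: separation}

We now combine the two preceding sections. The first theorem answers the
question of Shalit and Skeide, and the second describes how the existence of
a dilation depends on the damping rate.

\begin{thm}
\label{thm: main}
Let $d\ges2$ and $\Bl=C([0,1];M_4)$, or let $d\ges3$ and $\Bl=M_7$. There is
a norm-continuous CP semigroup $T$ over $\Rplus^d$ on $\Bl$ with the
following properties.
\begin{enumerate}
\item[(a)] It has a continuous full $E_0$-dilation. For $\Bl=M_7$, this
consists of normal endomorphisms of the algebra of bounded operators on a
separable Hilbert space.
\item[(b)] Neither $T$ nor its restriction to $\Zplus^d$ has a good
dilation. In particular, neither has a strong dilation.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T=T^\lambda$ from Example~\ref{eg: two} with $\lambda=145$, or from
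Example~\ref{eg: three} with $\lambda=900$, setting $\Phi_i:=0$ in any
further directions. We have $K_i=0$, and $\sum_i\norm{\Phi_i}^{1/2}$ is $2$
or $2+2\sqrt2<5$ respectively, so~\eqref{eqn: damping} holds. Thus (a)
follows from Theorem~\ref{thm: continuous} and the remark after
Corollary~\ref{cor: vN}. A good dilation restricts to a good dilation over
any submonoid, so (b) follows from Proposition~\ref{propn: no good} and
Lemma~\ref{lemma: basic}(a).
\end{proof}

\begin{rem}
There is no such example with $d=1$ (\cite{BhS}), and none over $\Zplus^2$
consisting of normal maps on a von Neumann algebra (\cite{Sol}). We make no
claim about von Neumann algebras over $\Rplus^2$.
\end{rem}

\begin{thm}
\label{thm: threshold}
Let $\Mon$ be $\Zplus^3$ or $\Rplus^3$. There is a norm-continuous Markov
semigroup $T$ over $\Mon$ on $M_8$, and a number $\gamma_c\in\,]0,\infty[$,
such that the following hold for all $\gamma\ges0$.
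\begin{enumerate}
\item[(a)] The semigroup $(e^{-\gamma|t|}T_t)$ has no good dilation.
\item[(b)] It has a dilation if and only if $\gamma\ges\gamma_c$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T':=T^4$ be the semigroup~\eqref{eqn: Tlambda} of
Example~\ref{eg: three} with $\lambda=4$. In block form with respect to
$\Comp^7\op\Comp$, define
\begin{equation}
\label{eqn: border}
T_t\begin{bmatrix}a&x\\y&z\end{bmatrix}:=
\begin{bmatrix}
T'_t(a)+z\big(1-T'_t(1)\big)&e^{-2|t|}x\\e^{-2|t|}y&z
\end{bmatrix}\qquad(t\in\Rplus^3).
\end{equation}
This is a norm-continuous semigroup of unital maps. Each $T_t$ is a sum of
three CP maps, namely conjugation by $e^{-2|t|}1\op1$ and the maps sending
the matrix to $(T'_t-e^{-4|t|}\id)(a)\op0$ and to $z(1-T'_t(1))\op0$.

(a) The projection $q:=1\op0$ satisfies $T_t(q)\in qM_8q$. By
Lemma~\ref{lemma: basic}(c), a good dilation of $(e^{-\gamma|t|}T_t)$ would
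give one of $T^{4+\gamma}$, contrary to Proposition~\ref{propn: no good}.

(b) Let $\Lambda$ be the set of $\gamma\ges0$ for which there is a dilation.
It is nonempty by Corollary~\ref{cor: vN}. It does not contain $0$, by (a)
and Lemma~\ref{lemma: basic}(a),(b). It remains to show that $\Lambda$ is
closed, and contains $\gamma+\gamma'$ whenever $\gamma\in\Lambda$ and
$\gamma'>0$.

For the second point, conjugate $B(L^2(\Rplus))$ by the right shift through
$|t|$, and compress to the unit vector
$s\mapsto\sqrt{\gamma'}e^{-\gamma's/2}$. This dilates the scalar semigroup
$e^{-\gamma'|t|}$. Its minimal tensor product with a dilation at rate
$\gamma$ is a dilation at rate $\gamma+\gamma'$.

For the first, let $(\Al_n,\theta^n,p_n)$ be dilations at rates
$\gamma_n\to\gamma$. Let $\Al$ be the $C^*$-ultraproduct of the algebras
$\Al_n$ along a free ultrafilter, let $\theta_t$ act coordinatewise, and set
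$p:=(p_n)$. The corner $p\Al p$ is the ultrapower of $M_8$, which is $M_8$
itself. Moreover
$p\,\theta_t(b)p=\lim_ne^{-\gamma_n|t|}T_t(b)=e^{-\gamma|t|}T_t(b)$, so
$\gamma\in\Lambda$.
\end{proof}

\begin{rems}
(i) For $0<\gamma<\gamma_c$ we obtain a CP semigroup which has no dilation
at all, although each of its members, other than the identity at $t=0$, has
norm less than one. The proof does not determine $\gamma_c$, and it gives a
continuous dilation only for large $\gamma$.

(ii) Norm continuity cannot be dropped from Corollary~\ref{cor: vN}. With
$T$ as in Theorem~\ref{thm: threshold} and $\Mon=\Rplus^3$, consider the
Markov semigroup $\bigoplus_{k\ges1}T_{kt}$ on $\ell^\infty(\mathbb N;M_8)$.
It is normal and pointwise ultraweakly continuous. Suppose that it has a
dilation after damping at rate $\lambda$. Then Lemma~\ref{lemma: basic}(c)
and a change of time scale give $\lambda/k\ges\gamma_c$ for every $k$, which
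is absurd.

(iii) Formula~\eqref{eqn: border} applies equally to Example~\ref{eg: two},
whose maps are $C[0,1]$-linear. By Lemma~\ref{lemma: basic} and
Proposition~\ref{propn: no good}, it yields two commuting unital CP maps on
$C([0,1];M_5)$ with no dilation. Thus the two-variable dilation theorem of
Bhat and Solel does not extend from von Neumann algebras to $C^*$-algebras.
\end{rems}

\end{document}
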